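\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{\textbf{Perfect play in entangled XOR games is PSPACE-hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian elimination decides whether classical players can win an XOR game with
certainty. For entangled players, polynomial-time algorithms are known when the
game is symmetric or has at most three players. Bene Watts, Harrow, Kanwar, and
Natarajan asked about the complexity of the general case, and Bene Watts and
Helton asked for a noncommutative form of Gaussian elimination. It is shown here
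that the problem is PSPACE-hard when the number of players is part of the input.
This holds both for finite-dimensional and for commuting-operator strategies.

The same construction gives games in which perfect play requires groups of
observables whose nilpotency class grows linearly with the number of players.
\end{abstract}

\section{Introduction}

This paper concerns the entangled counterpart of an elementary fact about
nonlocal games:\medskip

\textbf{Theorem A }\emph{It can be decided in polynomial time whether an XOR game
with any number of players has a perfect classical strategy.}\medskip

An \emph{XOR game} with $k$ players consists of a finite set $Z$ of
\emph{clauses}, maps $\pi_j:Z\to Q_j$ to finite sets of \emph{questions},
$j\in[k]$, and a \emph{parity} $s:Z\to\F$. A referee picks $z\in Z$ uniformly at
random and sends $\pi_j(z)$ to player $j$. Each player returns one bit, and the
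players win if the bits sum to $s(z)$. As an input to an algorithm, a game is
given by listing its clauses.

A \emph{commuting strategy} consists of a unit vector $\psi$ in a Hilbert space
and self-adjoint unitaries $A_j(a)$, $a\in Q_j$, such that the operators of
different players commute. It is \emph{perfect} if
\begin{equation}
A_1(\pi_1z)\cdots A_k(\pi_kz)\,\psi=(-1)^{s(z)}\psi\qquad\text{for all }z\in Z.
\label{perf}
\end{equation}
It is \emph{finite-dimensional} if the space is a tensor product of $k$
finite-dimensional spaces, with player $j$ acting on the $j$th factor. We write
$\omega^*(G)$ for the supremum of the winning probabilities of commuting
strategies in a game $G$.

For classical players the $A_j(a)$ are signs, so (\ref{perf}) is a linear system
over $\F$, and Theorem A follows. Entangled players can replace signs by
arbitrary phases. Indeed, if there are real numbers $\theta_j(a)$ with
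\begin{equation}
\theta_1(\pi_1z)+\cdots+\theta_k(\pi_kz)\equiv s(z)\pmod 2\qquad\text{for all }z\in Z,
\label{phase}
\end{equation}
then the game can be won by measuring a GHZ state. Such strategies are called
MERP strategies in \cite{BHKN}.

The system (\ref{phase}) can also be solved in polynomial time, and it often
settles the matter. Its solvability is equivalent to $\omega^*(G)=1$ for games
with two questions per player, by the work of Werner and Wolf \cite{WW}; for
symmetric games, by Bene Watts, Harrow, Kanwar, and Natarajan \cite{BHKN}; and
for games with three players, by Bene Watts and Helton \cite{BH}. The equivalence
fails for a six-player game in \cite{BHKN} and for a four-player game of Tang,
Zhu, Bai, Wang, and Chen \cite{TZBWC}.

These examples do not exclude a better algorithm. In \cite[Section 3]{BHKN} it is
suggested that the linear criterion might be strengthened to cover such games,
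and it is left open whether the general problem lies outside P, or is even
undecidable. In \cite[Section 1]{BH} it is asked whether a noncommutative
analogue of Gaussian elimination can easily recognize the XOR games of entangled
value one. Our main result shows that no polynomial-time algorithm does so,
unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}
\label{main}Given an XOR game $G$, it is PSPACE-hard, under polynomial-time
many-one reductions, to distinguish between the following cases:

(i) $G$ has a perfect finite-dimensional strategy;

(ii) $\omega^*(G)<1$.
\end{theorem}

Bene Watts and Helton also asked how hard it is to recognize XOR
\emph{pseudotelepathy} games, that is, those with a perfect entangled strategy
and no perfect classical one. Apply Theorem A to a game $G$, and replace $G$ by
the GHZ game if it has a perfect classical strategy. The resulting game is a
pseudotelepathy game exactly when $G$ has a perfect entangled strategy. Hence:

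\begin{corollary}
Recognizing XOR pseudotelepathy games is PSPACE-hard.
\end{corollary}

The proof also gives an unconditional result. Call the group generated by the
products $A_j(a)A_j(a')$ the \emph{even group} of player $j$. The even groups of
a MERP strategy are abelian, and those of a strategy with Pauli observables are
nilpotent of class at most two. No bounded class suffices in general:

\begin{theorem}
\label{class}Let $q\geq2$ be a power of $2$. There is an XOR game with $4q+1$
players and $O(q^2)$ clauses that has a perfect finite-dimensional strategy, but
no perfect commuting strategy whose even groups are all nilpotent of class less
than $q$.
\end{theorem}

Stronger hardness results are known for other classes of games. Slofstra
\cite{Slo} proved that perfect play is undecidable for linear system games, and
Cleve, Culf, and Taller \cite{CCT} proved that approximating the value of a
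``tilted'' variant of two-player XOR games is RE-hard. Neither class consists of
XOR games. The work closest to ours is \cite{TZBWC}, where Magnus coefficients of
degrees one and two are used to prove that a game has value one. We use Magnus
coefficients of unbounded degree, in games whose size is polynomial in that
degree.

Section \ref{GG} translates perfect play into a question about free groups.
Section \ref{TE} introduces teams of players and four ways of constructing them.
Theorems \ref{main} and \ref{class} are proved in Section \ref{MR}, and Section
\ref{CR} comments on their scope.

\section{\label{GG}XOR games and free groups}

A \emph{pointed set} is a finite set with a distinguished element, always denoted
by $o$. Maps between pointed sets are required to send $o$ to $o$. Write $F(Z)$
for the free group on $Z\setminus\{o\}$, and identify $o$ with $1\in F(Z)$. A map
$\pi:Z\to Q$ induces homomorphisms $F(Z)\to F(Q)$ and $\F[F(Z)]\to\F[F(Q)]$,
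which we also denote by $\pi$. The lower central series of a group $F$ is written
$F=\gamma_1F\supset\gamma_2F\supset\cdots$.

In all games below, the sets $Z,Q_1,\ldots,Q_k$ and the maps $\pi_j$ are pointed,
and $s(o)=0$. Thus $s$ extends to a homomorphism $F(Z)\to\F$. A word $w\in F(Z)$
is called \emph{null} if $\pi_j(w)=1$ for every $j$. A null word with $s(w)=1$ is
called a \emph{refutation}.

The link between refutations and perfect play is due to \cite{BHKN}; its
group-theoretic form is \cite[Theorem 2.1]{BH}. We prove the two variants that we
need.

\begin{proposition}
\label{no}Let $G$ be a game, and let $w\in F(Z)$ satisfy $s(w)=1$.

(a) If $w$ is null, then $\omega^*(G)<1$.

(b) If $\pi_j(w)\in\gamma_qF(Q_j)$ for all $j$, then $G$ has no perfect commuting
strategy whose even groups are all nilpotent of class less than $q$.
\end{proposition}

\begin{proof}
Given a commuting strategy, define a representation $U_j$ of $F(Q_j)$ by
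$U_j(a):=A_j(a)A_j(o)$. Its image is the even group of player $j$. The formula
$U(v):=\prod_jU_j(\pi_jv)$ defines a representation of $F(Z)$. Put
\[
h_z:=\prod_jA_j(\pi_jz),\qquad
\varepsilon:=\max_{z\in Z}\big\Vert h_z\psi-(-1)^{s(z)}\psi\big\Vert .
\]
We have $U(z)=h_zh_o$ and $U(z)^{-1}=h_oh_z$. Hence, if $w$ has length $\ell$,
the triangle inequality gives $\Vert U(w)\psi+\psi\Vert\leq2\ell\varepsilon$.

In case (a), $U(w)=I$ for every strategy, so $\varepsilon\geq1/\ell$. The
probability of losing on the clause $z$ is
$\Vert h_z\psi-(-1)^{s(z)}\psi\Vert^2/4$, and therefore
$\omega^*(G)\leq1-1/(4\ell^2|Z|)$. In case (b), $U(w)=I$ for every strategy of
the stated kind, and again $\varepsilon>0$.
\end{proof}

\begin{proposition}
\label{yes}Let $G$ be a game. Suppose that there are normal subgroups
$D_j\subset F(Q_j)$ of finite index such that $s(w)=0$ whenever $\pi_j(w)\in D_j$
for all $j$. Then $G$ has a perfect finite-dimensional strategy.
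\end{proposition}

\begin{proof}
Put $\Gamma_j:=F(Q_j)/D_j$, and let $H$ be the image of $F(Z)$ in
$\Gamma_1\times\cdots\times\Gamma_k$. By assumption, $s$ descends to a
homomorphism on $H$. Let $\lambda_j$ be the action of $F(Q_j)$ on
$\mathbb{C}^{\Gamma_j}$ by left translation, and set
\[
\xi:=\sum_{h\in H}(-1)^{s(h)}|h\rangle,\qquad
U(z):=\lambda_1(\pi_1z)\otimes\cdots\otimes\lambda_k(\pi_kz).
\]
Then $\xi\neq0$ and $U(z)^{\pm1}\xi=(-1)^{s(z)}\xi$. Give player $j$ the space
$\mathbb{C}^2\otimes\mathbb{C}^{\Gamma_j}$ and the self-adjoint unitaries
\[
A_j(a):=\begin{bmatrix}0&\lambda_j(a)^{-1}\\ \lambda_j(a)&0\end{bmatrix}.
\]
The operator $\bigotimes_jA_j(\pi_jz)$ sends $|0\cdots0\rangle\otimes\xi$ to
$|1\cdots1\rangle\otimes U(z)\xi$, and sends $|1\cdots1\rangle\otimes\xi$ to
$|0\cdots0\rangle\otimes U(z)^{-1}\xi$. Thus (\ref{perf}) holds for the
normalization of $(|0\cdots0\rangle+|1\cdots1\rangle)\otimes\xi$.
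\end{proof}

\subsection{Magnus coefficients}

For a pointed set $Z$, let $Z^*$ be the space of functions $Z\to\F$ vanishing at
$o$. Write $e_z$ for the indicator function of $z\neq o$. A \emph{tensor of
degree} $d\geq1$ on $Z$ is an element of $(Z^*)^{\otimes d}$, that is, a function
$Z^d\to\F$ that vanishes whenever one of its arguments is $o$. A map $\pi:Z\to Q$
pulls a tensor $\sigma$ on $Q$ back to a tensor $\pi^*\sigma$ on $Z$. When a
tensor on $Z$ is regarded as a tensor on a larger set, it is extended by zero.

Take noncommuting variables $X_z$, $z\neq o$, and put $X_o:=0$. The \emph{Magnus
expansion} modulo $2$ (see \cite[Chapter 5]{MKS}) is the homomorphism $\mu$ from
$F(Z)$ to the units of the power series ring over $\F$ given by $\mu(z):=1+X_z$.
For a tensor $\tau$ of degree $d$, set
\[
\langle\tau,w\rangle:=\sum_{z_1,\ldots,z_d\neq o}\tau(z_1,\ldots,z_d)\cdot
\big(\text{coefficient of }X_{z_1}\cdots X_{z_d}\text{ in }\mu(w)\big).
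\]
The substitution $X_z\mapsto X_{\pi z}$ takes $\mu(w)$ to $\mu(\pi w)$, and so
\begin{equation}
\langle\pi^*\sigma,w\rangle=\langle\sigma,\pi w\rangle. \label{nat}
\end{equation}

Let $q$ be a power of $2$. Write $D_q(Z)$ for the set of all $w$ such that
$\mu(w)$ has no terms of degrees $1,\ldots,q$. It is the kernel of a homomorphism
to a finite group, and every tensor of degree $q$ vanishes on it.

For an integer $m\neq0$, the lowest nonconstant term of $(1+X)^m$ has degree
equal to the largest power of $2$ dividing $m$. This has two consequences. First,
\begin{equation}
c^m\in D_q(\{o,c\})\quad\text{if and only if}\quad 2q\mid m. \label{one}
\end{equation}
Second, $\langle e_x^{\otimes q},w\rangle$ is the coefficient of $X^q$ in
$(1+X)^m$, where $m$ is the exponent sum of $x$ in $w$. Hence,
\begin{equation}
\langle e_x^{\otimes q},w\rangle\equiv m/q\pmod 2\qquad\text{whenever }q\mid m.
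\label{carry}
\end{equation}

\section{\label{TE}Teams of players}

Our games are assembled from groups of players that share a few clauses with the
rest of the game and have auxiliary clauses of their own.

\begin{definition}
A \textbf{team} $T$ over a pointed set $Y$ consists of a pointed set
$Z\supset Y$, a map $\varphi:Z\to Y$ that is the identity on $Y$, and maps
$\pi_j:Z\to Q_j$, called the \textbf{players} of $T$. The \textbf{size} of $T$ is
$|Z|$. We put
\begin{align*}
K(T)&:=\{\varphi(W):W\in F(Z),\ \pi_j(W)=1\text{ for all }j\},\\
J(T)&:=\{\varphi(\Omega):\Omega\in\F[F(Z)],\ \pi_j(\Omega)=0\text{ for all }j\}.
\end{align*}
The team \textbf{reads} a tensor $\tau$ on $Y$ if there are tensors $\sigma_j$ on
$Q_j$, of the same degree as $\tau$, such that
$\varphi^*\tau=\sum_j\pi_j^*\sigma_j$.
\end{definition}

As for games, a word killed by all players is called null. Since $\varphi$ is
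onto, $K(T)$ is a normal subgroup of $F(Y)$, and $J(T)$ is an ideal of
$\F[F(Y)]$. The tensors of a given degree read by $T$ form a linear space. We
shall use $K(T)$ and $J(T)$ to construct refutations, and the tensors read by $T$
to construct strategies.

Suppose that $T$ is a team over $Y'\supset Y$ and that $\varphi_0:Y'\to Y$ is the
identity on $Y$. Replacing $\varphi$ by $\varphi_0\varphi$, we get a team
$\varphi_0T$ over $Y$. Clearly $K(\varphi_0T)=\varphi_0K(T)$, and $\varphi_0T$
reads $\tau$ if and only if $T$ reads $\varphi_0^*\tau$.

Our first construction joins two teams. Let $T=(Z,\varphi,\pi_j)$ and
$T'=(Z',\varphi',\pi'_l)$ be teams over $Y$, with the auxiliary elements renamed
so that $Z\cap Z'=Y$. Define $\rho:Z\cup Z'\to Z$ to be the identity on $Z$ and
$\varphi'$ on $Z'$, and define $\rho':Z\cup Z'\to Z'$ symmetrically. The
\emph{union} $T\cup T'$ has the set $Z\cup Z'$, the map
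$\varphi\rho=\varphi'\rho'$, and the players $\pi_j\rho$ and $\pi'_l\rho'$.

\begin{proposition}
\label{union}The team $T\cup T'$ reads every tensor read by $T$ or by $T'$. If
$W\in F(Z)$ and $W'\in F(Z')$ satisfy $\varphi(W)=\varphi'(W')$, then there is a
word $W''$ with $\rho(W'')=W$ and $\rho'(W'')=W'$. In particular,
$K(T)\cap K(T')\subset K(T\cup T')$.
\end{proposition}

\begin{proof}
For the first assertion, pull back the identity in the definition by $\rho$ or
$\rho'$. For the second, put $w:=\varphi(W)$ and $W'':=Ww^{-1}W'$. Then
$\rho(W'')=Ww^{-1}w=W$ and $\rho'(W'')=ww^{-1}W'=W'$. If $W$ and $W'$ are null,
so is $W''$, and its image in $F(Y)$ is $w$.
\end{proof}

The next construction reaches degree $q$ with only $q$ players, and this is what
keeps our games small. As in the four-player game of \cite{TZBWC}, the players
see translated copies of one alphabet. The commutator step in the proof is
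standard for subdirect products; see, e.g., \cite{BM}.

\begin{proposition}
\label{power}Let $\pi:Y\to Q$ be a map of pointed sets, let $\chi\in Y^*$, and
let $q$ be a power of $2$. There is a team $P=P_q(\pi,\chi)$ over $Y$, with $q$
players and of size at most $q^2|Y|$, such that:

(a) $w^q\in K(P)$ for every $w\in F(Y)$ with $\pi(w)=1$;

(b) $P$ reads every product $f_1\otimes\cdots\otimes f_d$ in which fewer than $q$
factors lie outside $\pi^*Q^*$, and all these factors are equal to $\chi$.
\end{proposition}

\begin{proof}
For $q=1$, take $Z:=Y$ and the single player $\pi$. Assume the assertion for $q$
and all $\pi,\chi$; we prove it for $2q$.

Put $Y':=Y\times\F$ and $Q':=Q\times\F$, both with base point $(o,0)$, and
identify $Y$ with $Y\times\{0\}$. Let $\varphi_0:Y'\to Y$ and $\eta\in(Y')^*$ be
the two coordinate projections, and put $\chi':=\varphi_0^*\chi$. For
$\theta\in\F$, define $\pi_\theta:Y'\to Q'$ by
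\[
\pi_\theta(y,i):=(\pi y,\ i+\theta\chi(y)).
\]
Let
\[
S:=P_q(\pi_0,\chi')\cup P_q(\pi_1,\chi'),\qquad P:=\varphi_0S.
\]
The team $P$ has $2q$ players and size at most $2q^2|Y'|=(2q)^2|Y|$.

To prove (a), let $N$ be the kernel of $\pi$ in $F(Y)$, and consider the normal
subgroup $M:=\varphi_0(\ker\pi_0\cap\ker\pi_1)$ of $F(Y)$, which is contained in
$N$. We claim that $M$ contains the square of every element of $N$.

Define $\iota_\theta:Y\to Y'$ by $\iota_\theta(y):=(y,\theta\chi(y))$. Since
$\pi_\theta\iota_\theta(y)=(\pi y,0)$, we have
$\iota_\theta N\subset\ker\pi_\theta$. Hence, for $v,w\in N$, the commutator
$[\iota_0v,\iota_1w]$ lies in both kernels, and so $[v,w]\in M$. Thus $N/M$ is
abelian.

Next, $N$ is generated by the conjugates of the words $y\bar y^{-1}$, where
$y,\bar y\in Y$ and $\pi y=\pi\bar y$; the case $\bar y=o$ is included. Consider
the word
\[
(y,0)(\bar y,0)^{-1}(y,1)(\bar y,1)^{-1}.
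\]
Its image under either $\pi_\theta$ has the form $aa^{-1}bb^{-1}$ or
$ab^{-1}ba^{-1}$, and so is trivial. Hence $(y\bar y^{-1})^2\in M$. The abelian
group $N/M$ is therefore generated by elements of order at most $2$, proving the
claim.

Now, given $w\in N$, choose $W\in\ker\pi_0\cap\ker\pi_1$ with $\varphi_0(W)=w^2$.
By the induction assumption and Proposition \ref{union}, $W^q\in K(S)$.
Therefore $w^{2q}\in K(P)$.

To prove (b), let $\tau=f_1\otimes\cdots\otimes f_d$ have $m<2q$ factors outside
$\pi^*Q^*$, all equal to $\chi$. Replace each of these factors by
$\eta+\lambda\chi'$, where $\lambda$ is an indeterminate, and replace every other
$f_i$ by $\varphi_0^*f_i$. We obtain a polynomial $p(\lambda)$ of degree at most
$m$ whose coefficients are tensors on $Y'$. The coefficient of $\lambda^m$ is
$\varphi_0^*\tau$.

Fix $\theta\in\F$, and write
\[
\eta+\lambda\chi'=(\eta+\theta\chi')+(\lambda-\theta)\chi'.
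\]
The space $\pi_\theta^*(Q')^*$ contains $\eta+\theta\chi'$, and contains
$\varphi_0^*f$ for every $f\in\pi^*Q^*$. Hence, in the expansion of $p$ about
$\theta$, the coefficient of $(\lambda-\theta)^i$ is a sum of products with at
most $i$ factors outside this space, all equal to $\chi'$. By the induction
assumption, $S$ reads this coefficient when $i<q$.

Reduce the coefficients of $p$ modulo the space of tensors read by $S$. The
resulting polynomial is divisible by $\lambda^q$ and by $(\lambda-1)^q$, and its
degree is less than $2q$, so it is zero. Thus $S$ reads $\varphi_0^*\tau$, that
is, $P$ reads $\tau$.
\end{proof}

The remaining two constructions concern teams over the two-element set
$\{o,t\}$.

\begin{proposition}
\label{product}Let $T$ and $T'$ be teams over $\{o,t\}$, with $k$ and $k'$
players and of sizes $m$ and $m'$. There is a team $T\wedge T'$ over $\{o,t\}$,
with $kk'$ players and of size at most $mm'$, such that:

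(a) $K(T)\subset K(T\wedge T')$ and $J(T')\subset J(T\wedge T')$;

(b) if both $T$ and $T'$ read $e_t^{\otimes d}$, then so does $T\wedge T'$.
\end{proposition}

\begin{proof}
For pointed sets $Z$ and $Z'$, let $Z\wedge Z'$ be obtained from $Z\times Z'$ by
collapsing all pairs with a coordinate $o$ to one base point. Maps act on such
sets coordinatewise. Let $T\wedge T'$ have the set $Z\wedge Z'$, the map
$\varphi\wedge\varphi'$, and the players $\pi_j\wedge\pi'_l$, where $(t,t)$ is
identified with $t$.

The map $\iota(z):=(z,t)$ satisfies $(\varphi\wedge\varphi')\iota=\varphi$, and
$(\pi_j\wedge\pi'_l)\iota$ factors through $\pi_j$. Hence $\iota$ takes null
words to null words, which gives the first inclusion in (a). The second follows
in the same way by applying $z'\mapsto(t,z')$ to the group rings.

For (b), write $\varphi^*e_t^{\otimes d}=\sum_j\pi_j^*\sigma_j$ and
$(\varphi')^*e_t^{\otimes d}=\sum_l(\pi'_l)^*\sigma'_l$. Multiplying these
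identities as functions on $Z^d\times(Z')^d$, we get
\[
(\varphi\wedge\varphi')^*e_t^{\otimes d}
=\sum_{j,l}(\pi_j\wedge\pi'_l)^*(\sigma_j\sigma'_l).
\]
Here $\sigma_j\sigma'_l$ vanishes when any coordinate is $o$, and so is a tensor
of degree $d$ on $Q_j\wedge Q'_l$.
\end{proof}

Finally, we convert relations in the group ring into relations in the group.

\begin{proposition}
\label{lamp}Let $T$ be a team over $\{o,t\}$ with $k$ players and of size $m$.
There is a team $T^+$ over $\{o,t,x\}$, with $2k$ players and of size $m+2k+1$,
such that:

(a) $K(T)\subset K(T^+)$;

(b) modulo $K(T^+)$, the conjugates of $x$ commute and have trivial squares;

(c) if $g_1,\ldots,g_r$ are powers of $t$ and $g_1+\cdots+g_r\in J(T)$, then
$\prod_ig_ixg_i^{-1}\in K(T^+)$;

(d) if $T$ reads $\tau$, then $T^+$ reads $\tau\otimes e_x$.
\end{proposition}

\begin{proof}
Let $T=(Z,\varphi,\pi_j)$. For each $j$ we define a two-player team $L_j$ over
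$Z\cup\{x\}$. It has two auxiliary elements $x'$ and $y$, which are mapped to $x$
and $o$, respectively. Its players $\pi_{j,0}$ and $\pi_{j,1}$ agree with $\pi_j$
on $Z$, and use one new question $c$:
\[
\pi_{j,0}:(x,x',y)\mapsto(o,c,c),\qquad\pi_{j,1}:(x,x',y)\mapsto(c,o,c).
\]
Extend $\varphi$ to a map $\varphi^+:Z\cup\{x\}\to\{o,t,x\}$ fixing $x$, and put
\[
T^+:=\varphi^+(L_1\cup\cdots\cup L_k).
\]
In this union each $L_j$ has its own copies of $x'$ and $y$. By Proposition
\ref{union}, $K(T^+)$ contains $\varphi^+\big(\bigcap_jK(L_j)\big)$.

The following words are null in $L_j$: the elements of $\ker\pi_j\subset F(Z)$,
the word $xx'y^{-1}$, and the commutators $[x,gx'g^{-1}]$ for
$g\in F(Z\cup\{x\})$. Hence $K(L_j)$ contains $\ker\pi_j$, the word $x^2$, and
all $[x,gxg^{-1}]$. This proves (a) and (b).

For (c), choose finitely many $h_l\in F(Z)$ such that $\sum_lh_l$ is killed by
every $\pi_j$ and is mapped by $\varphi$ to $\sum_ig_i$. Modulo $K(L_j)$, the
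conjugates $h_lxh_l^{-1}$ commute, have trivial squares, and depend only on
$\pi_j(h_l)$. Each value of $\pi_j(h_l)$ occurs an even number of times, so
$\prod_lh_lxh_l^{-1}\in K(L_j)$ for every $j$. By (b), the image of this product
under $\varphi^+$ is congruent to $\prod_ig_ixg_i^{-1}$ modulo $K(T^+)$, and (c)
follows.

For (d), let $\varphi^*\tau=\sum_j\pi_j^*\sigma_j$. We have
\[
\pi_{j,0}^*(\sigma_j\otimes e_c)+\pi_{j,1}^*(\sigma_j\otimes e_c)
=\pi_j^*\sigma_j\otimes(e_x+e_{x'}),
\]
so $L_j$ reads $\pi_j^*\sigma_j\otimes e_x$. The union of the $L_j$ reads the sum
of these tensors, which is $(\varphi^+)^*(\tau\otimes e_x)$.
\end{proof}

\section{\label{MR}Teams and perfect strategies}

We now turn a team over $\{o,t\}$ into a game in which perfect play depends on
the behavior of the team in degree $q-1$.

\begin{theorem}
\label{game}Let $q\geq2$ be a power of $2$. Let $T$ be a team over $\{o,t\}$,
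with $k$ players and of size $m$, such that $t^q\in K(T)$. There is a game
$G=G_q(T)$, with $2k+2q+1$ players and $O(m+k+q^2)$ clauses, such that:

(a) if $T$ reads $e_t^{\otimes(q-1)}$, then $G$ has a perfect finite-dimensional
strategy;

(b) if $(t-1)^{q-1}\in J(T)$, then $\omega^*(G)<1$;

(c) $G$ has no perfect commuting strategy whose even groups are all nilpotent of
class less than $q$.
\end{theorem}

\begin{proof}
Put $Y:=\{o,t,x\}$, let $\pi:Y\to\{o,c\}$ send both $t$ and $x$ to $c$, and
consider the teams
\[
P:=P_q(\pi,e_x),\qquad S:=P\cup T^+=(Z,\varphi,\pi_j).
\]
The clauses of $G$ are the elements of $Z$ and $q+1$ new elements
$z_0,\ldots,z_q$. Extend $\varphi$ and all $\pi_j$ by sending the new elements to
$o$. The players of $G$ are the $q+2k$ players of $S$ and $q+1$ new players
$\nu_0,\ldots,\nu_q$, each with the question set $\{o,c\}$. They are defined by
\[
\nu_0^{-1}(c):=\varphi^{-1}(x)\cup\{z_1,\ldots,z_q\},\qquad
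\nu_i^{-1}(c):=\{z_0,z_i\}\quad(1\leq i\leq q).
\]
The clause $z_0$ has parity $1$, and all other clauses have parity $0$.\smallskip

(a) Put $f:=e_t+e_x=\pi^*e_c$. The tensor
\[
e_t^{\otimes(q-1)}\otimes e_x+e_x^{\otimes q}
=(f+e_x)^{\otimes(q-1)}\otimes e_x+e_x^{\otimes q}
\]
is a sum of products of $q$ factors $f$ and $e_x$, each containing at least one
$f$. Hence $P$ reads it, by Proposition \ref{power}(b). On the other hand, $T^+$
reads $e_t^{\otimes(q-1)}\otimes e_x$, by Proposition \ref{lamp}(d). Therefore
$S$ reads $e_x^{\otimes q}$, say
$\varphi^*e_x^{\otimes q}=\sum_j\pi_j^*\sigma_j$. This identity remains true on
the enlarged set of clauses.

We apply Proposition \ref{yes} with the subgroup $D_q$ for every player. Let $w$
be a word in the clauses whose image under each player lies in the corresponding
$D_q$. By (\ref{nat}),
\begin{equation}
\langle e_x^{\otimes q},\varphi w\rangle=\sum_j\langle\sigma_j,\pi_jw\rangle=0.
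\label{zero}
\end{equation}
Let $n_x$ be the exponent sum of $x$ in $\varphi w$, and let $n_i$ be the
exponent sum of $z_i$ in $w$. Applying (\ref{one}) to the new players, we find
that
\[
n_x+n_1+\cdots+n_q\equiv0,\qquad n_0+n_i\equiv0\pmod{2q}\qquad(1\leq i\leq q).
\]
Hence $n_x\equiv qn_0\pmod{2q}$. Now (\ref{carry}) and (\ref{zero}) imply that
$n_0$ is even. Thus $s(w)=0$, as required.\smallskip

(b) Put $v:=(xt^{-1})^q$. By Proposition \ref{power}(a), $v\in K(P)$. Also,
\begin{equation}
v=ut^{-q},\qquad\text{where }u:=x\,(t^{-1}xt)\cdots(t^{-(q-1)}xt^{q-1}).
\label{vu}
\end{equation}
Since $q$ is a power of $2$, in the group ring over $\F$ we have
\begin{equation}
1+t^{-1}+\cdots+t^{-(q-1)}=(1+t^{-1})^{q-1}=t^{-(q-1)}(t-1)^{q-1}. \label{geo}
\end{equation}
By assumption, this element lies in $J(T)$, and so $u\in K(T^+)$ by Proposition
\ref{lamp}(c). As $t^q\in K(T)\subset K(T^+)$, we get $v\in K(T^+)$. By
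Proposition \ref{union}, there is a word $W\in F(Z)$ that is null in $S$ and
satisfies $\varphi(W)=v$. Consider the word
\begin{equation}
w:=Wz_0z_1^{-1}\cdots z_q^{-1}. \label{ref}
\end{equation}
The players of $S$ send $w$ and $W$ to the same elements. The exponent sum of $x$
in $v$ is $q$, so $\nu_0(w)=1$; clearly, $\nu_i(w)=1$ also for $i\geq1$. Since
$s(w)=1$, Proposition \ref{no}(a) applies.\smallskip

(c) Put $u_1:=x$ and $u_{i+1}:=u_i^{-1}t^{-1}u_it$, so that
$u_q\in\gamma_qF(Y)$. By Proposition \ref{lamp}(b), the normal closure of $x$ in
$F(Y)/K(T^+)$ is an $\F[t,t^{-1}]$-module under conjugation. In this module,
$u_q=(1+t^{-1})^{q-1}\cdot x$, which equals $u$ by (\ref{geo}). In view of
(\ref{vu}), we get $vu_q^{-1}\in K(T^+)$.

Multiplying a null preimage of $vu_q^{-1}$ by $u_q$, we obtain a preimage of $v$
that every player of $T^+$ sends into $\gamma_q$. In the team $P$, the word $v$
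has a null preimage. By Proposition \ref{union}, there is a word $W\in F(Z)$ with
$\varphi(W)=v$ and $\pi_j(W)\in\gamma_qF(Q_j)$ for every player of $S$. Now
Proposition \ref{no}(b) applies to the word (\ref{ref}).
\end{proof}

Let $R_q:=P_q(\pi,e_t)$, where $\pi:\{o,t\}\to\{o\}$ is the constant map. By
Proposition \ref{power}, this team has $q$ players and size at most $2q^2$, and
\begin{equation}
t^q\in K(R_q),\qquad R_q\text{ reads }e_t^{\otimes(q-1)}. \label{Rq}
\end{equation}

\begin{proof}[Proof of Theorem \ref{class}]
The game $G_q(R_q)$ has $4q+1$ players and $O(q^2)$ clauses. The assertion
follows from (\ref{Rq}) and parts (a) and (c) of Theorem \ref{game}.
\end{proof}

\subsection{Reversible computation}

It remains to show that it is hard to tell which of the premises in Theorem
\ref{game}(a) and (b) holds.

A \emph{rule} on $n$ bits is a triple $(i,U,\alpha)$, where $i\in[n]$,
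$U\subset[n]\setminus\{i\}$, and $\alpha\in\{0,1\}^U$. It allows bit $i$ of a
vector $\mathbf{v}\in\{0,1\}^n$ to be flipped whenever $\mathbf{v}|_U=\alpha$.
Since $i\notin U$, every such move can be undone by the same rule.

\begin{proposition}
\label{ncl}Given $\mathbf{a},\mathbf{b}\in\{0,1\}^n$ and at most $16n$ rules, it
is PSPACE-hard to decide whether $\mathbf{b}$ can be reached from $\mathbf{a}$.
\end{proposition}

\begin{proof}
We use the following result of Hearn and Demaine \cite[Section 3.1]{HD}. Consider
a multigraph of maximum degree $3$ with edge weights $1$ and $2$. Call an
orientation valid if the incoming weight at every vertex is at least $2$. Given
such a graph and two valid orientations, it is PSPACE-complete to decide whether
one can be turned into the other by reversing one edge at a time, keeping the
orientation valid.

Encode orientations by one bit per edge. For an edge $i$, let $U$ be the set of
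the other edges meeting it, so that $|U|\leq4$. Include the rule $(i,U,\alpha)$
whenever $\alpha$ satisfies the constraints at the ends of $i$ for both
directions of $i$. From a valid orientation, these rules allow exactly the
reversals that keep it valid.
\end{proof}

The next proposition rests on the familiar relation between reversible rewriting
and ideals generated by binomials; compare Mayr and Meyer \cite{MM}.

\begin{proposition}
\label{maze}Given $\mathbf{a},\mathbf{b}\in\{0,1\}^n$ and $r$ rules, there is a
team $B$ over $\{o,t\}$, with $n+r+1$ players and of size $2n+1$, such that:

(a) if $\mathbf{b}$ can be reached from $\mathbf{a}$, then $B$ reads
$e_t^{\otimes n}$;

(b) otherwise, $(t-1)^n\in J(B)$.
\end{proposition}

\begin{proof}
Let $Z$ consist of $o$ and elements $y_{i,0},y_{i,1}$, $i\in[n]$. Identify $t$
with $y_{1,a_1}$, and put
\[
\varphi(y_{i,a_i}):=t,\qquad\varphi(y_{i,1-a_i}):=o.
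\]
Write $e_{i,\beta}$ for the indicator function of $y_{i,\beta}$.

Each player treats each position $i$ in one of four ways. It \emph{sees} $i$ if
$y_{i,0}$ and $y_{i,1}$ go to two different questions other than $o$. It
\emph{merges} $i$ if they go to one question other than $o$. It \emph{ignores}
$i$ if both go to $o$. It \emph{fixes $i$ at $\beta$} if $y_{i,1-\beta}$ goes to
$o$ and $y_{i,\beta}$ does not. Apart from $o$, different positions use different
questions. The players of $B$ are as follows:

\begin{itemize}
\item for each $i\in[n]$, a player that ignores $i$ and sees all other positions;

\item for each rule $(i,U,\alpha)$, a player that merges $i$, fixes each $l\in U$
at $\alpha_l$, and sees all other positions;

\item a \emph{target} player, which fixes each $i$ at $b_i$.
\end{itemize}

(a) We have
\[
\varphi^*e_t^{\otimes n}=\sum_{p:[n]\to[n]}E_p(\mathbf{a}),\qquad\text{where }
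E_p(\mathbf{v}):=e_{p(1),v_{p(1)}}\otimes\cdots\otimes e_{p(n),v_{p(n)}}.
\]
If $p$ misses a value $i$, then $E_p(\mathbf{a})$ is pulled back from the player
that ignores $i$. Suppose that $p$ is a permutation. If $\mathbf{v}'$ is obtained
from $\mathbf{v}$ by a rule $(i,U,\alpha)$, then
$E_p(\mathbf{v})+E_p(\mathbf{v}')$ is the product, in the order given by $p$, of
$e_{i,0}+e_{i,1}$ and the functions $e_{l,v_l}$, $l\neq i$. Since
$\mathbf{v}|_U=\alpha$, this product is pulled back from the player of that rule.
Moreover, $E_p(\mathbf{b})$ is pulled back from the target player. Summing along
a path from $\mathbf{a}$ to $\mathbf{b}$, we see that $E_p(\mathbf{a})$ is a sum
of tensors pulled back from players. This proves (a).\smallskip

(b) Let $C$ be the set of vectors that can be reached from $\mathbf{a}$, and put
\[
\Omega:=\sum_{\mathbf{v}\in C}(y_{1,v_1}-1)\cdots(y_{n,v_n}-1)\in\F[F(Z)].
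\]
A term vanishes under any map that sends one of its letters to $o$. Hence only
the term $\mathbf{v}=\mathbf{a}$ survives under $\varphi$, and
$\varphi(\Omega)=(t-1)^n$.

A player that ignores a position kills every term. So does the target player,
because $\mathbf{b}\notin C$. The player of a rule $(i,U,\alpha)$ kills the terms
with $\mathbf{v}|_U\neq\alpha$. The remaining vectors of $C$ are paired by
flipping bit $i$, and the two terms of each pair have the same image. Thus every
player kills $\Omega$, and so $(t-1)^n\in J(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an instance of the problem in Proposition \ref{ncl}. Add bits that occur in
no rule and are zero in both $\mathbf{a}$ and $\mathbf{b}$, until $q:=n+1$ is a
power of $2$. This at most doubles $n$. Let $B$ be the team given by Proposition
\ref{maze}, and put
\[
T:=R_q\wedge B.
\]
By (\ref{Rq}) and Proposition \ref{product}(a), $t^q\in K(T)$, so the game
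$G:=G_q(T)$ is defined. It has $O(n^2)$ players and $O(n^3)$ clauses.

Each step of the construction lists finite sets and composes maps between them.
The recursion in Proposition \ref{power} has depth $\log_2q$, with two branches
at each step. Hence $G$ can be written down in polynomial time.

If $\mathbf{b}$ can be reached from $\mathbf{a}$, then both $R_q$ and $B$ read
$e_t^{\otimes(q-1)}$. By Proposition \ref{product}(b), so does $T$, and Theorem
\ref{game}(a) gives a perfect finite-dimensional strategy. Otherwise,
$(t-1)^{q-1}\in J(B)\subset J(T)$, and Theorem \ref{game}(b) gives
$\omega^*(G)<1$.
\end{proof}

\section{\label{CR}Concluding remarks}

We end with three comments on the scope of Theorem \ref{main}.

\textbf{Certificates.} The class PSPACE is closed under complementation. Hence,
unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the existence nor the nonexistence
of a perfect strategy always has a certificate that can be checked in polynomial
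time. Games whose shortest refutations are exponentially long were constructed in
\cite{BHKN}, but these have three players and so are decided in polynomial time
by \cite{BH}. Under the same assumption, Theorem \ref{main} rules out every
efficiently checkable way of compressing refutations to polynomial size.

\textbf{The number of players.} The reduction uses $O(n^2)$ players for $n$ bits,
and it gives no hardness result for a fixed number of players. The question sets
grow as well. Games with two questions per player are decided by the system
(\ref{phase}), which suggests the following:

\begin{question}
Is there a constant $c$ such that Theorem \ref{main} holds for games with at most
$c$ questions per player?
\end{question}

\textbf{Upper bounds.} We have proved only a lower bound on the complexity of
perfect play, and have not treated the question of decidability raised in
\cite{BHKN} and \cite{BH}. It is natural to ask whether the lower bound is sharp.

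\begin{question}
Can it be decided in polynomial space whether an XOR game satisfies
$\omega^*(G)=1$?
\end{question}

\end{document}
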